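\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ob}{Observation}
\newcommand{\own}[1]{\fbox{$#1$}}

\title{Object Reachability via Swaps under Weak Preferences:\\ One Cycle Makes It PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Housing Market} problem on a social network, two neighbors may swap their objects if neither becomes worse off. One asks whether an agent can obtain a given object, whether a given assignment can be reached, or for a Pareto optimal reachable assignment. We study how the complexity of these problems depends on the network when ties are allowed. If the network is a forest or has maximum degree two, then polynomially many swaps always suffice, so the two reachability problems are in NP. In contrast, a single cycle with pendant leaves makes all three problems PSPACE-complete, even if the cycle is a triangle, and also if the maximum degree is three. Hence, on every class of networks closed under adding leaves, reachability is NP-complete if the class contains only forests and PSPACE-complete otherwise. We also determine all hereditary classes on which object reachability or Pareto efficiency is solvable in polynomial time, assuming $\mathrm{P}\neq\mathrm{NP}$. In particular, finding a Pareto optimal reachable assignment is NP-hard in a star, which answers an open question of Huang and Xiao.
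\end{abstract}

\section{Introduction}
The \textsc{Housing Market} of Shapley and Scarf~\cite{SS} is the basic model for reallocating indivisible objects without money. Every agent owns one object and ranks all of them. The rankings are \emph{strict} if they contain no ties, and \emph{weak} in general. Gourv\`es, Lesca and Wilczynski~\cite{GLW} proposed a decentralized version in which objects move only by rational swaps between neighbors in a social network. They introduced three problems: \textsc{Object Reachability} (OR), \textsc{Assignment Reachability} (AR) and \textsc{Pareto Efficiency} (PE). Much of the later work asks which networks make these problems tractable.

Under strict preferences, OR is NP-complete in trees~\cite{GLW} and in cliques~\cite{BCFW}. It is solvable in polynomial time in stars~\cite{GLW}, paths~\cite{BCFW,HX} and cycles~\cite{BCFW}. AR is solvable in polynomial time in trees~\cite{GLW} and cycles, and is NP-complete in cliques~\cite{MB}, where PE is NP-hard as well~\cite{LPS}. Every swap improves two agents, so swap sequences are short and reachability is always in NP.

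With ties, objects can move back and forth, and much less is known. Huang and Xiao~\cite{HX} proved that OR and PE are NP-hard in paths and that OR is solvable in polynomial time in stars. They left PE in stars open, and asked for further tractable networks. Ito et al.~\cite{Ito} studied dichotomous preferences, where an object is just acceptable or not. They showed that AR is then solvable in polynomial time in trees and PSPACE-complete in cliques. Their hardness result comes from perfect matching reconfiguration~\cite{Bon} and uses a network with a large number of cycles. A related token swapping problem, in which the restrictions concern pairs of objects, was recently shown to be PSPACE-complete in cubic planar graphs~\cite{BLM}.

In this paper, we locate both the jump from NP to PSPACE and the jump from P to NP-hardness under weak preferences.
\begin{enumerate}
\item \emph{One cycle suffices for PSPACE-completeness.} All three problems are PSPACE-complete in a triangle with pendant leaves, in a cycle with one leaf at each vertex, and in $K_{2,m}$ (Theorem~\ref{thm:pspace}). For OR and AR, dichotomous preferences suffice.
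\item \emph{Both the cycle and the leaves are needed.} In forests and in cycles, every reachable assignment is reachable by polynomially many swaps (Theorem~\ref{thm:short}). This gives a dichotomy for all classes closed under adding leaves (Theorem~\ref{thm:main}). Examples are trees, cacti, and outerplanar, planar, bipartite and chordal graphs.
\item \emph{Stars are essentially the only tractable networks.} Unless $\mathrm{P}=\mathrm{NP}$, OR is solvable in polynomial time on a hereditary class only if all large components are stars, and PE only if there are no large components at all (Theorem~\ref{thm:her}).
\end{enumerate}
Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[htbp]
\centering
\caption{Complexity under weak preferences. Results of this paper are in bold.}\label{tab}
\smallskip\small
\begin{tabular}{c|c|c|c|c}
\hline
 & Stars & Maximum degree 2 & Trees & One cycle with leaves\\ \hline
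OR & P~\cite{HX} & NP-hard~\cite{HX}, \textbf{in NP} & NP-hard~\cite{GLW}, \textbf{in NP} & \textbf{PSPACE-complete}\\
AR & \textbf{in NP} & \textbf{in NP} & \textbf{NP-complete} & \textbf{PSPACE-complete}\\
PE & \textbf{NP-hard} & NP-hard~\cite{HX} & NP-hard~\cite{HX} & \textbf{PSPACE-complete}\\ \hline
\end{tabular}
\end{table}

Membership in NP for forests can also be deduced from the algorithm of Ito et al. However, their argument gives no polynomial bound on the number of swaps. We obtain such a bound through a new and short proof of their main connectivity theorem.

Section~\ref{sec:back} gives the definitions and two basic reductions. Section~\ref{sec:one} proves PSPACE-completeness. Section~\ref{sec:forest} treats forests and cycles and derives the dichotomy. Section~\ref{sec:star} treats stars and hereditary classes, and Section~\ref{sec:con} lists open problems.

\section{Background}\label{sec:back}
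\subsection{Models}
An instance has a set $N$ of $n$ agents, a set $O$ of $n$ objects, a weak order $\succeq_i$ on $O$ for each agent $i$, and a graph $G=(N,E)$. An \emph{assignment} is a bijection $\sigma:N\to O$, and the instance includes an initial assignment $\sigma_0$. We call $\sigma_0(i)$ the \emph{endowment} of $i$.

Agent $i$ \emph{accepts} an object $o$ if $o\succeq_i\sigma_0(i)$. In preference lists we show only accepted objects, write ties as sets, and put the endowment in a box. An agent is \emph{dichotomous} if it is indifferent among all objects it accepts. An instance is \emph{dichotomous} if all its agents are.

A class of graphs is \emph{leaf-closed} if it contains a nonempty graph and is closed under adding a new vertex with exactly one neighbor. It is \emph{hereditary} if it is closed under deleting vertices.

\subsection{Dynamics}
In an assignment $\sigma$, two neighbors $i$ and $j$ may \emph{swap} their objects if $\sigma(j)\succeq_i\sigma(i)$ and $\sigma(i)\succeq_j\sigma(j)$. An assignment is \emph{reachable} if a sequence of swaps leads to it from $\sigma_0$. An assignment \emph{dominates} another if every agent likes it at least as much and some agent likes it more.

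\begin{ob}\label{ob}
Agents only ever hold objects they accept. Hence an edge is never used if its ends accept at most one common object. In a dichotomous instance, two neighbors can swap exactly when each accepts the object of the other, and every swap can be undone.
\end{ob}

\subsection{Problems}
Preferences are weak throughout. Given an instance, we consider the following problems.
\begin{description}
\item[\textsc{Object Reachability} (OR).] Given an agent $k$ and an object $o$, is there a reachable assignment $\sigma$ with $\sigma(k)=o$?
\item[\textsc{Assignment Reachability} (AR).] Given an assignment $\tau$, is it reachable?
\item[\textsc{Pareto Efficiency} (PE).] Find a reachable assignment that no reachable assignment dominates.
\end{description}
OR and AR are in PSPACE by Savitch's theorem. Trying all pairs of assignments then solves PE in polynomial space. We call PE \emph{hard} for a complexity class if a problem that is hard for the class can be decided in polynomial time from an arbitrary solution of one PE instance.

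\subsection{Two Basic Reductions}
The first lemma uses a standard device for reversible systems: reach the goal, set a flag, and go back~\cite{HD,Ani}.

\begin{lemma}\label{lem:flag}
Consider a dichotomous OR instance with agent $k$ and object $o$. By adding two leaves at $k$, it reduces to a dichotomous AR instance. By adding one leaf at $k$, it reduces to a PE instance in which all old agents remain dichotomous.
\end{lemma}
\begin{proof}
Add dichotomous leaves $f_1,f_2$ with endowments $\phi_1,\phi_2$. The new objects are accepted exactly by $k,f_1,f_2$, and $f_1$ also accepts $o$. The target is the initial assignment with $\phi_1$ and $\phi_2$ exchanged. The first swap with a new leaf requires $k$ to hold $o$. Conversely, once $k$ holds $o$, it swaps with $f_1,f_2,f_1$ in turn. This exchanges $\phi_1$ and $\phi_2$ and changes nothing else. All earlier swaps are then undone.

For PE, add one leaf $f$ with preference $o\succ\own{\phi}$, and let $k$ accept $\phi$. All other agents are indifferent among all reachable assignments. So every solution gives $o$ to $f$ if $k$ can obtain $o$, and no solution does otherwise.
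\end{proof}

\begin{lemma}\label{lem:minor}
Let $H$ arise from $G$ by deleting a vertex, or by contracting an edge $uv$ into a vertex $w$. An instance of OR, AR or PE on $H$, in which $w$ is dichotomous in the second case, reduces to an instance of the same problem on $G$ in which all new agents are dichotomous.
\end{lemma}
\begin{proof}
A deleted vertex gets a new object that only it accepts, and it accepts nothing else.

For a contraction, endow $u$ with the object of $w$ and $v$ with a new object $d$. Both accept $d$ and everything that $w$ accepts, and nobody else accepts $d$. One of $u,v$ always holds $d$, and we regard the object of the other as the object of $w$. A swap along $uv$ does not change the resulting assignment on $H$, and any other swap in $G$ is a swap in $H$. Conversely, each swap in $H$ can be copied in $G$, after a swap along $uv$ if necessary. In the question of OR or AR, we replace $w$ by $u$ and, for AR, assign $d$ to $v$.
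\end{proof}

\section{Networks with One Cycle}\label{sec:one}
We start from a result of Gopalan et al.~\cite{GKMP}. Given a 3-CNF formula and two satisfying valuations $\alpha_0,\alpha_1$, it is PSPACE-complete to decide whether $\alpha_0$ can be turned into $\alpha_1$ by flipping one variable at a time while keeping the formula satisfied. Moreover, the number of flips needed can be $2^{s^{\Omega(1)}}$ for formulas of size $s$.

Add a new variable $z$, initially false, and a clause $\neg z\vee\ell$ for every literal $\ell$ that is true under $\alpha_1$. The question becomes whether $z$ \emph{can be made true} by such flips. We may assume that every variable occurs, and that no clause contains a variable twice. The reduction has three steps.
\begin{enumerate}
\item We encode flips as reversals of directed cycles in a graph with red, blue and black edges, where no cycle may use both red and blue.
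\item We let a single walker perform the reversals in excursions from a home vertex.
\item We simulate the walker in a triangle with leaves. One object blocks either the red or the blue edges, and it can move only when the walker is at home.
\end{enumerate}
The first step follows the spirit of the gadgets in~\cite{HD,Bon}. The walker moves through what Demaine et al.~\cite{DGLR} call 1-toggles.

\subsection{Reversing Cycles}
We build a multigraph $\Gamma$. Each occurrence $\omega$ of a literal in a clause gets a \emph{black} edge $u_\omega v_\omega$ on two new vertices. One further black edge $u^*v^*$ is treated as a positive occurrence of $z$ that belongs to no clause.

For each variable $x$, join the black edges of its occurrences by \emph{red} edges into a cycle $R_x$ with alternating colors. Do this so that one direction around $R_x$, the \emph{true direction}, passes each positive occurrence from $u_\omega$ to $v_\omega$ and each negative occurrence from $v_\omega$ to $u_\omega$.

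For each clause $C$, add vertices $p_C,q_C$. For each occurrence $\omega$ in $C$, add \emph{blue} edges $p_Cu_\omega$ and $v_\omega q_C$. The path $p_Cu_\omega v_\omega q_C$ is the \emph{track} of $\omega$.

A \emph{state} $(\alpha,\lambda)$ consists of a satisfying valuation $\alpha$ and a choice $\lambda$ of one true occurrence in each clause, which we call \emph{selected}. The state defines an orientation of $\Gamma$ as follows.
\begin{enumerate}
\item Orient $R_x$ in the true direction if $\alpha(x)$ is true, and in the opposite direction otherwise. Now a black edge points to $v_\omega$ exactly when its literal is true.
\item Orient the blue edges from $p_C$ to $u_\omega$ and from $v_\omega$ to $q_C$.
\item Reverse the three edges of every selected track.
\end{enumerate}
Fix an initial state $(\alpha_0,\lambda_0)$. A \emph{move} reverses a directed cycle that does not contain both a red and a blue edge.

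\begin{lemma}\label{lem:moves}
A move leads from a state to a state and flips at most one variable. The variable $z$ can be made true if and only if some sequence of moves makes $u^*v^*$ point to $v^*$.
\end{lemma}
\begin{proof}
The only cycles without blue edges are the cycles $R_x$. Such a cycle is directed exactly when no occurrence of $x$ is selected. Reversing it flips $x$ and keeps $\lambda$, whose occurrences all stay true.

A cycle without red edges consists of two tracks of one clause $C$. The selected track is directed from $q_C$ to $p_C$. Any other track is directed from $p_C$ to $q_C$ if its literal is true, and is not a directed path otherwise. So the possible moves of this kind are exactly the changes of the selection in one clause.

Conversely, suppose that flipping $x$ keeps the formula satisfied. Then every clause has a true occurrence of a variable other than $x$. We select these occurrences and then reverse $R_x$. Finally, $u^*v^*$ is never selected, so it points to $v^*$ exactly when $z$ is true.
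\end{proof}

\subsection{The Walker}
We turn $\Gamma$ into an oriented graph $\Gamma'$ whose edges have \emph{labels} in $\{0,1,2\}$. Add a \emph{home} vertex $r$. Black edges keep their direction and get label $0$.
\begin{itemize}
\item Replace each red edge by a path of three edges in the same direction, with labels $0,1,0$. Its two inner vertices are \emph{red}. Add an edge with label $1$ directed from $r$ to one of them.
\item Replace each blue edge in the same way, using label $2$ in place of $1$. The inner vertices are \emph{blue}.
\item Add two blue vertices $g,g'$, an edge $r\to g$ with label $2$, and edges $g\to u^*$ and $v^*\to g'$ with label $0$.
\end{itemize}
The \emph{type} $T(v)$ of a vertex is $\{1,2\}$ for $r$, $\{0,1\}$ for red vertices, $\{0,2\}$ for blue vertices, and $\{0\}$ for the vertices of $\Gamma$. The label of each edge lies in the types of both its ends.

A \emph{walker} starts at $r$. In a \emph{step}, it traverses an edge in the current direction of that edge and reverses it. An \emph{excursion} runs from one visit of $r$ to the next visit, or to the end of the walk. It is \emph{red} if its first edge has label $1$, and \emph{blue} if that edge has label $2$. A walk is \emph{admissible} if no excursion uses both label $1$ and label $2$. It is \emph{successful} if it is admissible and reaches $g'$ in a blue excursion.

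\begin{lemma}\label{lem:walk}
A successful walk exists if and only if $z$ can be made true. In that case there is one in which red excursions avoid blue vertices and blue excursions avoid red vertices.
\end{lemma}
\begin{proof}
Suppose that $z$ can be made true, and take the moves given by Lemma~\ref{lem:moves}. The black edges form a matching, so each cycle to be reversed has a red or a blue edge. The walker goes from $r$ to an inner vertex of this edge, runs once around the subdivided cycle, and returns to $r$. This reverses the cycle and changes nothing else. After the last move, it walks along $r,g,u^*,v^*,g'$.

Conversely, take a successful walk. We claim that each completed excursion has the same effect as a sequence of moves. By induction, all edges at $r$ point away from $r$ when the excursion starts. So the walker must return by the edge on which it left.

Let $F$ be the set of edges traversed an odd number of times in the excursion, oriented as at its start. The traversals of an edge alternate in direction and the excursion is closed. Therefore each vertex has equal in-degree and out-degree in $F$, and $F$ splits into edge-disjoint directed cycles. These avoid $r$, and hence also $g$ and $g'$. So they are subdivisions of directed cycles of $\Gamma$. By admissibility, none of them has both a red and a blue edge. Reversing them one after another is a sequence of moves, which proves the claim.

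Now consider the blue excursion that reaches $g'$. Let $S$ consist of $g'$, $v^*$ and the red neighbor of $v^*$. Every edge with exactly one end in $S$, other than $u^*v^*$, has label $1$. So the walker first enters $S$ along $u^*v^*$, and this edge pointed to $v^*$ when the excursion started. By Lemma~\ref{lem:moves}, $z$ can be made true.
\end{proof}

\subsection{The Market}\label{sec:market}
For each vertex $v$ of $\Gamma'$, create as many objects as the initial in-degree of $v$, and one more if $v=r$. These are the \emph{tokens} of $v$. In particular, $r$ and $g'$ have one token each. Each edge of $\Gamma'$ becomes an \emph{edge agent}, which accepts the tokens of its two ends and is endowed with a token of its head.

The network consists of a triangle of \emph{hubs} $h_0,h_1,h_2$ and of leaves. An edge agent with label $i$ is a leaf at $h_i$. There is one more leaf $a$ at $h_0$, and there are three more objects $d_1,d_2,b$. All agents are dichotomous.
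\begin{center}
\begin{tabular}{c|l|l}
\hline
Agent & Accepted objects & Endowment\\ \hline
$h_0$ & tokens of $v$ with $0\in T(v)$, and $d_1,d_2$ & $d_1$\\
$h_1$ & tokens of $v$ with $1\in T(v)$, and $d_1,b$ & the token of $r$\\
$h_2$ & tokens of $v$ with $2\in T(v)$, and $d_2,b$ & $b$\\
$a$ & $d_1,d_2$ & $d_2$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:market}
Hub $h_2$ can obtain the token of $g'$ if and only if a successful walk exists.
\end{lemma}
\begin{proof}
Edge agents always hold tokens, and $a$ never does. So exactly one token is held by a hub at any time. We place the walker at the vertex of this token, and direct each edge toward the end whose token it holds. A swap between a hub and an edge agent is then a step of the walker, unless it exchanges two tokens of the same vertex. All other swaps change neither the walker nor the orientation. Conversely, a step along an edge with label $i$ is a feasible swap whenever $h_i$ holds a token.

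Suppose that $h_2$ obtains the token of $g'$. Only $h_1$ and $h_2$ accept $b$, and the only other object that both accept is the token of $r$. So $b$ can move only while the walker is at $r$, and it stays at one hub throughout each excursion. The hub holding $b$ cannot swap with an edge agent. Hence the walk is admissible. When $h_2$ holds the token of $g'$, the object $b$ is at $h_1$, so the current excursion is blue.

Conversely, take a successful walk. Whenever the walker is at $r$, the hubs $h_1,h_2$ hold $b$ and the token of $r$, while $h_0$ and $a$ hold $d_1$ and $d_2$. Both pairs are free to swap. Before an excursion whose first label is $i$, we move the token to $h_i$ and $d_i$ to $h_0$. During the excursion, $h_0$ and $h_i$ hold a token and $d_i$. When the label changes between $0$ and $i$ at a vertex $v$, we have $0,i\in T(v)$, so these two hubs can swap. Thus every step can be performed. At the end, $h_0$ holds the token of $g'$ and swaps it with $h_2$ for $d_2$.
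\end{proof}

\begin{theorem}\label{thm:pspace}
OR, AR and PE are PSPACE-complete in each of the following families of networks:
\begin{enumerate}
\item[(a)] triangles with pendant leaves;
\item[(b)] cycles with exactly one pendant leaf at each vertex;
\item[(c)] complete bipartite graphs $K_{2,m}$.
\end{enumerate}
For OR and AR this holds for dichotomous instances, and a shortest solution can require $2^{n^{\Omega(1)}}$ swaps.
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem:walk}, \ref{lem:market} and~\ref{lem:flag}. For (b), cut the cycle into three paths, whose numbers of vertices are the numbers of leaves at $h_0,h_1,h_2$. Contracting these paths gives the network of (a), so Lemma~\ref{lem:minor} applies.

For (c), keep the tokens and the edge agents. Use two hubs $h_1,h_2$, each adjacent to all edge agents and to one more agent $a$. Hub $h_1$ accepts its endowment $d_1$ and the tokens of all vertices that are not blue. Hub $h_2$ accepts its endowment $d_2$ and the tokens of all vertices that are not red. Agent $a$ accepts $d_1$, $d_2$ and its endowment, the token of $r$.

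If $h_1$ holds a token, then $a$ holds $d_1$, and $h_2$ holds $d_2$ and cannot swap. This lasts until $h_1$ returns the token of $r$ to $a$. The same holds with the hubs exchanged, so each excursion is performed by a single hub. Every edge with label $2$ has a blue end, so $h_1$ cannot traverse it. Likewise, $h_2$ cannot traverse an edge with label $1$. Hence, if $h_2$ obtains the token of $g'$, the walk is successful. Conversely, the special walk of Lemma~\ref{lem:walk} can be performed, with $h_1$ doing the red excursions and $h_2$ the blue ones. The leaves of Lemma~\ref{lem:flag} may also be joined to $h_1$, by Observation~\ref{ob}.

In all these constructions, each flip extracted in the proof of Lemma~\ref{lem:walk} costs at least one swap. The bound on the length therefore follows from~\cite{GKMP}.
\end{proof}

\section{Forests and Cycles}\label{sec:forest}
We first bound the number of swaps in dichotomous instances, and then pass to arbitrary weak preferences. In a dichotomous instance, let $N_o$ be the set of agents accepting $o$. An object never leaves its component of $G[N_o]$, so we assume that each $N_o$ is connected. An assignment is \emph{acceptable} if it gives each object $o$ to an agent in $N_o$.

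For $X\subseteq O$, let $N(X)=\bigcup_{o\in X}N_o$. Since $\sigma_0$ is acceptable, $|N(X)|\geq|X|$. A nonempty set $X$ is \emph{tight} if equality holds. In every acceptable assignment, the objects of a tight set $X$ occupy all of $N(X)$.

\subsection{Short Sequences in Trees}
Without the bound on the length, the next lemma is Theorem~1 of Ito et al.~\cite{Ito}. The idea of our proof is to assign objects to edges rather than to agents.

\begin{lemma}\label{lem:tree}
Let $G$ be a tree, and suppose that no proper subset of $O$ is tight. Then any two acceptable assignments are connected by $O(n^3)$ swaps.
\end{lemma}
\begin{proof}
An object $o$ \emph{covers} an edge if both ends lie in $N_o$. A \emph{layout} of a subtree $A$ puts on every edge of $A$ an object that covers it, and names one more object as the \emph{spare}. All these objects are distinct. An assignment \emph{realizes} the layout with \emph{root} $\rho\in A$ if $\rho$ holds the spare, and every other $v\in A$ holds the object of the first edge on the path from $v$ to $\rho$.

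\emph{Operations on layouts.} Let $o$ be the spare. If $o$ covers an edge $\rho\rho'$ of $A$, then $\rho$ and $\rho'$ can swap, and the result realizes the same layout with root $\rho'$. Since $N_o\cap A$ is connected, the root can be moved anywhere in this set by fewer than $n$ swaps.

Suppose that $o$ covers an edge $vw$ of $A$, which carries $o'$. Move the root to $v$. The resulting assignment also realizes, with root $w$, the layout in which $o$ is on $vw$ and $o'$ is the spare. We call this an \emph{exchange}. It costs fewer than $n$ swaps and can be undone.

A \emph{chain} is a sequence of distinct objects $c_0,\dots,c_m$ of the layout such that $c_0$ is the spare and $c_{i-1}$ covers the edge carrying $c_i$. The $m$ exchanges along the chain make $c_m$ the spare. Let $X$ be the set of all objects on chains. We claim that
\begin{equation}\label{eq:tight}
N(X)\subseteq A\quad\text{implies}\quad X=O .
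\end{equation}
Indeed, consecutive objects of a chain cover a common edge. So the subtrees $G[N_o]$ with $o\in X$ together form a tree, which has $|N(X)|-1$ edges. Each of these edges lies in $A$ and is covered by an object of $X$. It therefore carries an object of $X$, different from the spare. Thus $|N(X)|\leq|X|$, so $X$ is tight and equals $O$.

\emph{Reaching a layout of the whole tree.} Any acceptable assignment realizes a layout of a single vertex. Suppose that it realizes a layout of a proper subtree $A$. Then $X\neq O$, so by~\eqref{eq:tight} some $o\in X$ covers an edge $vw$ with $v\in A$ and $w\notin A$. Make $o$ the spare and move the root to $v$. The assignment now realizes a layout of $A\cup\{w\}$ with root $w$, in which $o$ is on $vw$ and the object held by $w$ is the spare. Each such extension costs $O(n^2)$ swaps. So $O(n^3)$ swaps lead to a layout of $G$.

\emph{Connecting two layouts of $G$.} By~\eqref{eq:tight}, every object now lies on a chain. So we can first make the two spares equal. The layouts then differ by a permutation of the other objects. Consider one of its cycles $o_1,\dots,o_k$, where $o_i$ has to move to the edge carrying $o_{i+1}$, with indices modulo $k$.

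Take a chain $c_0,\dots,c_m$ that meets this cycle only in its last object, say $c_m=o_1$, and perform its exchanges. Then put $o_1,\dots,o_k$ on their new edges by $k$ exchanges. The last of them makes $c_{m-1}$ the spare again. Finally undo the first $m-1$ exchanges. This corrects the cycle with $O(n)$ exchanges and changes nothing else in the layout. All cycles together cost $O(n^3)$ swaps, after which we move the root to the required place.

Since swaps can be undone, any two acceptable assignments can be connected through two layouts of $G$.
\end{proof}

\begin{lemma}\label{lem:forest}
In a dichotomous instance on a forest, every reachable assignment is reachable by $O(n^3)$ swaps.
\end{lemma}
\begin{proof}
Shrink each $N_o$ to the set of agents that hold $o$ in some reachable assignment. This set is connected, and the possible swap sequences do not change. Let $X$ be a minimal tight set. Its objects always occupy $N(X)$, so $N_o\cap N(X)=\emptyset$ for all $o\notin X$. The objects held in any one component of $G[N(X)]$ form a tight set, so $N(X)$ is connected by minimality. Apply Lemma~\ref{lem:tree} to $N(X)$, and induction to the remaining agents.
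\end{proof}

\subsection{Short Sequences in Cycles}
In a cycle, we sort the objects by an earliest-deadline rule. This is a periodic version of Glover's rule for convex bipartite graphs~\cite{Glo}.

\begin{lemma}\label{lem:cycle}
In a dichotomous instance on a cycle, every reachable assignment is reachable by polynomially many swaps, and AR is solvable in polynomial time.
\end{lemma}
\begin{proof}
Call an object $o$ \emph{free} if $N_o=N$. Otherwise $N_o$ is a proper interval of the cycle. A \emph{barrier} is a proper interval $I$ that contains $N_o$ for $|I|$ objects $o$. These objects always occupy $I$, so an edge leaving $I$ is never used. If a barrier exists, we delete such an edge and apply Lemma~\ref{lem:forest} and the algorithm for trees in~\cite{Ito}. Assume from now on that there is none.

\emph{Transpositions.} Suppose that $x$ and $y$ are held at the ends of a path $W$ whose vertices all lie in $N_x\cap N_y$. We claim that $x$ and $y$ can be transposed by $O(n^3)$ swaps, with no other change. Restrict the instance to $W$ and to the objects held there. Replace each $N_o$ by the component of $N_o\cap W$, in the path $W$, that contains the holder of $o$.

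A proper tight set $X$ of this instance contains neither $x$ nor $y$, so the agents it occupies avoid the ends of $W$. Let $I$ be a maximal interval of these agents. The objects on $I$ have their restricted sets inside $I$. Both neighbors of $I$ lie on $W$ and the original sets are connected, so the original sets also lie inside $I$. Then $I$ is a barrier, a contradiction. Hence Lemma~\ref{lem:tree} proves the claim.

\emph{Sorting.} Unroll the cycle, so that the integer $p$ stands for agent $p$ modulo $n$. A non-free object $o_j$, where $1\leq j\leq n$, becomes a periodic family of \emph{copies}. Each copy has an interval $[l,r]$ with $r-l<n-1$, a current position $\pi\in[l,r]$, and a \emph{deadline} $\delta=r+j/(n+1)$. All deadlines are distinct. A copy is \emph{pending at $p$} if $l\leq p\leq\pi$. An assignment is \emph{sorted} if every position at which some copy is pending holds the pending copy with the smallest deadline.

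Suppose that this fails at $p$. The pending copy $y$ with the smallest deadline is then at some $q>p$. The object $x$ at $p$ is free or has a larger deadline. In both cases $x$ and $y$ are accepted on all of $[p,q]$, and we transpose them. Consider the sums
\[
\Phi_1=\sum(\pi-l)\leq n^2,\qquad \Phi_2=\sum(\delta-\pi)^2\leq n^3,
\]
taken over one copy of each non-free object. If $x$ is free, then $\Phi_1$ decreases by at least $1$. Otherwise $\Phi_1$ is unchanged, and $\Phi_2$ decreases by $2(\delta_x-\delta_y)(q-p)\geq 2/(n+1)$. So polynomially many transpositions lead to a sorted assignment.

\emph{Comparing sorted assignments.} Let $c_p(t)$ be the number of copies pending at $p$ with deadline at most $t$, and let $c_p=c_p(\infty)$. Let $a_p(t)$ be the number of copies with $l=p$ and deadline at most $t$. In a sorted assignment,
\begin{equation}\label{eq:rec}
c_{p+1}(t)=\max\{c_p(t)-1,0\}+a_{p+1}(t).
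\end{equation}
Suppose that two sorted assignments have the same value $c_p$ for one $p$. By~\eqref{eq:rec} and periodicity, this holds for all $p$. For $p\leq t-n$ we have $c_p(t)=c_p$, so by~\eqref{eq:rec} all values $c_p(t)$ agree. Hence the sets of pending copies agree, and so do the positions of all non-free objects.

If no object is free, then swaps preserve $c_1$. Indeed, only a swap between positions $0$ and $1$ affects the copies pending at $1$, and it adds one and removes one. So two acceptable assignments are connected exactly when they have the same value $c_1$.

If some object is free, take two sorted assignments with values $c_p$ and $c'_p$, where $c_1\leq c'_1$. By~\eqref{eq:rec}, $c_p\leq c'_p$ for all $p\geq1$. At a position $p\geq 1$ where the second assignment has a free object, $c'_p=0$ and hence $c_p=0$. So the two assignments agree on all non-free objects. The free objects can be permuted by fewer than $n$ transpositions. Thus all acceptable assignments are connected.

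In both cases the criterion can be checked in polynomial time, and the sequences constructed have polynomial length.
\end{proof}

\begin{theorem}\label{thm:short}
Suppose that every component of the network is a tree or a cycle. Under arbitrary weak preferences, every reachable assignment is reachable by polynomially many swaps, and by $O(n^5)$ swaps in a forest. Hence OR and AR are in NP, and PE is solvable in polynomial time with an NP oracle.
\end{theorem}
\begin{proof}
In any sequence, at most $n(n-1)$ swaps make some agent strictly better off. Consider a maximal stretch of other swaps. It is a sequence in the dichotomous instance in which each agent accepts exactly the objects tied with its current one. Conversely, all swaps of that instance are valid. So Lemmas~\ref{lem:forest} and~\ref{lem:cycle}, applied to each component, replace the stretch by a short one.

The resulting sequence is a certificate for OR and AR. For PE, use the oracle to give the agents, one after another, the best indifference class that is consistent with the earlier choices. Then use it to construct a reachable assignment with these classes.
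\end{proof}

\subsection{\textsc{Assignment Reachability} in Trees}
In trees, AR is solvable in polynomial time for strict preferences~\cite{GLW} and for dichotomous preferences~\cite{Ito}. The two algorithms have no common generalization unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:ar}
AR is NP-complete in trees of radius two.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{thm:short}. Given a 3-CNF formula, build an acyclic digraph from a vertex $r$ to a vertex $t$. It is a series of one stage per variable, one stage per clause, and one last arc.
\begin{itemize}
\item The stage of a variable has two parallel paths, one for each of its literals. The path of a literal contains an arc $B_\omega$ for each occurrence $\omega$ of that literal.
\item The stage of a clause has one parallel path for each occurrence $\omega$ in the clause, and this path contains an arc $A_\omega$.
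\end{itemize}
Pad the paths with ordinary arcs, so that the arcs $A_\omega,B_\omega$ are vertex-disjoint and their ends have in-degree one.

Create tokens as in Section~\ref{sec:market}. A dichotomous center $c$ accepts all tokens and holds the token of $r$. Each ordinary arc is an edge agent and a leaf at $c$. For each $\omega$, let $x,y$ be the tokens of the tail and the head of $A_\omega$, and let $x',y'$ be those of $B_\omega$. Add a path $c,m_\omega,w_\omega$ with preferences
\[
m_\omega:\ \{x',y'\}\succ\{x,\own{y}\},\qquad w_\omega:\ \{y,\own{y'}\}.
\]
Call the swap between $m_\omega$ and $w_\omega$ the \emph{switch} of $\omega$. Finally attach the leaves $f_1,f_2$ of Lemma~\ref{lem:flag} to $c$, for the token of $t$. The target differs from $\sigma_0$ by exchanging $\phi_1$ with $\phi_2$, and $y$ with $y'$ for every $\omega$.

Given a satisfying valuation, first switch all occurrences of false literals. The center then walks from $r$ to $t$. It uses the paths of the false literals and one true occurrence of each clause. It exchanges $\phi_1$ and $\phi_2$ and undoes the walk. Switching the remaining occurrences gives the target.

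Conversely, suppose that the target is reached. Then each $\omega$ is switched exactly once. The agent $m_\omega$ holds $x$ or $y$ before the switch, and $x'$ or $y'$ after it. Before the switch, let the token of $m_\omega$ represent $A_\omega$ and that of $w_\omega$ represent $B_\omega$. After the switch, exchange these roles. An ordinary arc is represented by the token of its edge agent. Call an arc \emph{reversed} if it is represented by a token of its tail. Then $A_\omega$ and $B_\omega$ are never reversed at the same time, since $w_\omega$ always holds a token of a head.

Just before the first swap with $f_1$ or $f_2$, the center holds the token of $t$. Counting the tokens of each vertex shows that the reversed arcs form a unit flow from $r$ to $t$. So they contain an $r$--$t$ path. Declare false the literals whose paths it uses. For each clause it uses an arc $A_\omega$. It therefore avoids $B_\omega$, so the literal of $\omega$ is true.
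\end{proof}

\subsection{The Dichotomy}
\begin{theorem}\label{thm:main}
Let $\mathcal{C}$ be a leaf-closed class of networks.
\begin{enumerate}
\item If $\mathcal{C}$ contains only forests, then OR and AR are NP-complete on $\mathcal{C}$, and PE is NP-hard and solvable in polynomial time with an NP oracle.
\item Otherwise, all three problems are PSPACE-complete on $\mathcal{C}$.
\end{enumerate}
Moreover, OR is NP-complete in networks of maximum degree two and PSPACE-complete in networks of maximum degree three.
\end{theorem}
\begin{proof}
In the first case, the upper bounds are Theorem~\ref{thm:short}. Any tree can be attached to a fixed member of $\mathcal{C}$ by adding leaves repeatedly. By Lemma~\ref{lem:minor}, hardness follows from Theorem~\ref{thm:ar} and from the NP-hardness of OR and PE in paths~\cite{HX}.

In the second case, fix a member of $\mathcal{C}$ with a cycle, and choose an induced cycle in it. Attach leaves to three vertices of this cycle. Deleting all other vertices and contracting the cycle to a triangle gives the networks of Theorem~\ref{thm:pspace}(a), so Lemma~\ref{lem:minor} applies. The last statement follows from~\cite{HX}, Theorem~\ref{thm:short} and Theorem~\ref{thm:pspace}(b).
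\end{proof}

\section{Stars and Hereditary Classes}\label{sec:star}
We now turn to the boundary of polynomial-time solvability. We use two problems shown to be NP-complete by Fortune, Hopcroft and Wyllie~\cite{FHW}. The first asks whether a digraph has a simple directed cycle through two given vertices. The second asks whether it has vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

\subsection{\textsc{Pareto Efficiency} in Stars}
A reduction for PE has to control \emph{every} undominated assignment. We build an instance with two possible first swaps, such that an outcome that does not display a solution of the NP-complete problem is dominated by an outcome with the other first swap, provided a solution exists.

Let the leaves of a star be the vertices of a digraph $K$. Leaf $v$ is endowed with $o_v$, and it also accepts $o_u$ for every arc $u\to v$. Each leaf is of one of two kinds. A \emph{neutral} leaf is dichotomous. An \emph{eager} leaf is indifferent among the objects of its in-neighbors and strictly prefers them to $o_v$. Some neutral leaves without incoming arcs are \emph{entries}, and they also accept the endowment $o_c$ of the center $c$. The center is indifferent among the objects of the leaves and strictly prefers them to $o_c$.

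A \emph{plan} consists of a directed path $P$ starting at an entry $e$ and some directed cycles, all vertex-disjoint. Their vertices are \emph{used}. The plan defines an assignment in which $e$ gets $o_c$, every other used vertex gets the object of its predecessor, and $c$ gets the object of the last vertex of $P$. All other leaves keep their objects. A vertex is \emph{open} if it is used or neutral. The plan is \emph{feasible} if every used vertex can be reached from $e$ by a directed path of open vertices.

\begin{lemma}\label{lem:plan}
The reachable assignments other than $\sigma_0$ are exactly those of the feasible plans.
\end{lemma}
\begin{proof}
The first swap gives $o_c$ to an entry $e$, and $c$ never takes it back. Every other leaf holds its own object or that of an in-neighbor. So the final assignment comes from a plan. Let $R$ be the set of leaves that swap at least once. It contains all used vertices. In its first swap, each $v\in R\setminus\{e\}$ receives the object of an in-neighbor that has swapped earlier. So all of $R$ can be reached from $e$ inside $R$. An eager leaf in $R$ never takes its endowment back, so it is used. Hence $R$ is open and the plan is feasible.

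Conversely, take a feasible plan, and first let $c$ swap with the vertices of $P$ in order. Call these vertices \emph{treated}. We maintain that $c$ holds $o_u$ at some moment for each treated $u$. Suppose that an arc $u\to v$ leads from a treated vertex to an untreated open vertex. We insert swaps at a moment when $c$ holds $o_u$. If $v$ lies on a cycle $v=v_1,\dots,v_k$ of the plan, then $c$ swaps with $v_1,\dots,v_k,v_1$. Otherwise $v$ is neutral and unused, and $c$ swaps with $v$ twice. These swaps are valid, involve only untreated leaves, and return $o_u$ to $c$. The leaves involved become treated. By feasibility, all cycles of the plan are eventually executed.
\end{proof}

\begin{theorem}\label{thm:pe}
PE is NP-hard in stars, even if every agent has at most two indifference classes of accepted objects.
\end{theorem}
\begin{proof}
Let $H$ be a digraph with two vertices $s\neq t$, in which we seek a directed cycle through both. We may assume that every arc of $H$ has been subdivided. The digraph $K$ is built as follows.
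\begin{itemize}
\item A \emph{link} from $i$ to $j$ is a new copy of $H$, consisting of eager vertices, with additional arcs $i\to s$ and $t\to j$.
\item A \emph{block} has three neutral \emph{nodes} $1,2,3$ and four links $L_{12},L_{21},L_{23},L_{32}$, where $L_{ij}$ leads from $i$ to $j$. It also has an eager \emph{gate} with arcs to nodes $1$ and $3$.
\item $K$ consists of two blocks and two entries $e_1,e_3$. Entry $e_i$ has arcs to both gates and to node $i$ of both blocks.
\end{itemize}
A plan \emph{solves} a link if one of its cycles lies in that copy of $H$ and contains $s$ and $t$. This can be read off the assignment, and it shows that $H$ is a yes-instance. The assignment $\sigma_0$ is dominated, because $c$ gains by swapping with an entry. So it suffices to prove the following claim: if $H$ is a yes-instance, then every feasible plan that solves no link is dominated.

By symmetry, let the path $P$ of the plan start at $e_1$. Apart from $e_1$, it lies in one block $B$. Let $B'$ be the other block. No gate lies on a cycle, so the gate of $B'$ is not open. Thus all used vertices of $B'$ lie on cycles of the plan and are reached by open paths from node $1$ of $B'$.

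Call a link of $B'$ \emph{passable} if it contains an open path from $s$ to $t$. Each arc of such a path has a subdivision vertex as an end. This vertex lies on a cycle of the plan, and therefore so does the arc. The cycles are vertex-disjoint, so the whole path lies on one of them. As the link is not solved, this cycle leaves the link. It therefore runs through $L_{12}$ and $L_{21}$, or through $L_{23}$ and $L_{32}$. Cycles of both kinds contain node $2$, so the plan has at most one such cycle in $B'$. There are two cases.
\begin{itemize}
\item The plan has a cycle through $L_{12}$ and $L_{21}$. Then $L_{21}$ is passable and $L_{23}$ is not. So node $3$ is not reached, and $L_{32}$ has no used vertex. Add to the plan a cycle that solves $L_{32}$.
\item The plan has no such cycle. Then $L_{12}$ is not passable. So nodes $2$ and $3$ are not reached, and $L_{21}$ and $L_{32}$ have no used vertex. Add cycles that solve these two links.
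\end{itemize}
In addition, replace $e_1$ by $e_3$ as the first vertex of $P$, and insert the gate of $B$ after it unless it is already there.

The new plan is feasible. In $B$, the entry $e_3$ reaches the gate and node $1$, and hence everything in $B$ that $e_1$ reached before. In $B'$, it reaches node $3$, the new cycles, node $2$ and node $1$, and hence all old cycles. Every eager vertex that was used is still used, and some new ones are used. The center and the neutral leaves are indifferent between the two plans. So the new plan dominates the old one.
\end{proof}

\subsection{\textsc{Object Reachability} Just Beyond Stars}
The algorithm for OR in stars~\cite{HX} does not survive one additional edge. We use vertex agents and arc agents similar to those in the welfare reduction of~\cite{HX}.

\begin{lemma}\label{lem:broom}
An instance $(V,A)$ of the two disjoint paths problem reduces to OR on any given network that contains a path $c,p,q$ such that $c$ has at least $|V|+|A|$ neighbors other than $p$ and $q$.
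\end{lemma}
\begin{proof}
Assume that the four terminals are distinct, that there are no loops, and that no arc enters $s_1,s_2$ or leaves $t_1,t_2$. The objects are $o_v$ for $v\in V$, $o_e$ for $e\in A$, and one more object $y$. Among the other neighbors of $c$, choose an agent $a_e$ for each arc $e$ and an agent $a_v$ for each $v\notin\{s_1,s_2\}$. Remove all remaining vertices by Lemma~\ref{lem:minor}. The preferences are
\begin{align*}
a_e&:\ o_u\succ\own{o_e}\quad\text{for } e=(u,v), &
p&:\ o_{t_2}\succ y\succ o_{t_1}\succ\own{o_{s_2}},\\
a_v&:\ \{o_e: e\text{ enters }v\}\succ\own{o_v}, &
q&:\ o_{t_1}\succ\own{y}.
\end{align*}
The agent $c$ is endowed with $o_{s_1}$. It has two indifference classes, the better one being $\{o_{t_2},y\}$. We ask whether $p$ can obtain $o_{t_2}$. By Observation~\ref{ob}, every swap involves $c$ or takes place between $p$ and $q$.

Given disjoint paths, $c$ swaps with the arc and vertex agents along the first path and obtains $o_{t_1}$. It gives this object to $p$ for $o_{s_2}$, and $p$ gives it to $q$ for $y$. Then $c$ follows the second path, obtains $o_{t_2}$, and gives it to $p$ for $y$.

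Conversely, consider a sequence up to the swap in which $p$ obtains $o_{t_2}$. This object comes from $c$, necessarily in exchange for $y$. The agent $q$ releases $y$ only for $o_{t_1}$. It cannot have released $y$ to $c$. Otherwise $c$ could continue only by giving $y$ for $o_{t_2}$, and neither $p$ nor $q$ holds $o_{t_2}$ yet. So $q$ swapped with $p$, and $p$ had earlier received $o_{t_1}$ from $c$ for $o_{s_2}$. These are all the swaps of $p$ and $q$.

An arc agent swaps at most once. Suppose that some $a_v$ swaps a second time. Then $c$ receives an object $o_e$ that has already left $a_e$. From then on, $c$ can swap only with $a_v$ and holds only such objects, so it cannot deliver $o_{t_2}$. Hence every arc agent and vertex agent swaps at most once and hands over its endowment. The objects held by $c$ therefore trace vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.
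\end{proof}

\subsection{The Tractable Classes}
\begin{theorem}\label{thm:her}
Let $\mathcal{C}$ be a hereditary class of networks.
\begin{enumerate}
\item OR is solvable in polynomial time on $\mathcal{C}$ if there is a constant $k$ such that every component of every graph in $\mathcal{C}$ is a star or has at most $k$ vertices. Otherwise it is NP-hard.
\item PE is solvable in polynomial time on $\mathcal{C}$ if the components of the graphs in $\mathcal{C}$ have bounded size. Otherwise it is NP-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
Components can be treated separately. Small components are solved by exhaustive search, and OR in stars is solved by the algorithm of~\cite{HX}.

Suppose that $\mathcal{C}$ contains arbitrarily large connected graphs that are not stars. If their degrees are bounded, then their diameters are unbounded. So $\mathcal{C}$ contains all paths, and OR is NP-hard by~\cite{HX}.

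Otherwise these graphs contain vertices $c$ of arbitrarily large degree. Such a graph is connected and not a star, so it contains a path $c,p,q$. By Ramsey's theorem, $c$ has a large set of other neighbors that is a clique or an independent set, and whose members all have the same adjacency to $p$ and the same adjacency to $q$. Together with $c,p,q$, this set induces a graph of one of at most $16$ explicit shapes. One shape occurs in unbounded size, and hence in every size, since $\mathcal{C}$ is hereditary. Now Lemma~\ref{lem:broom} applies.

Finally, suppose that the components have unbounded size. By Ramsey's theorem again, $\mathcal{C}$ contains all paths, all cliques or all stars. PE is NP-hard in paths~\cite{HX}, in cliques~\cite{LPS}, and in stars by Theorem~\ref{thm:pe}.
\end{proof}

\section{Conclusion and Discussion}\label{sec:con}
Under weak preferences, the complexity of swap dynamics changes at two very simple networks. Polynomial-time solvability ends at the star: OR becomes NP-hard with one more edge, and PE is NP-hard in the star itself. Short swap sequences end at the first cycle: they exist in all forests and in plain cycles, but a triangle with leaves already gives PSPACE-completeness.

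Our classification of the boundary between NP and PSPACE covers leaf-closed classes and classes of bounded maximum degree. It does not cover all hereditary classes. For example, we do not know the complexity in subdivisions of a fixed graph, such as a triangle with three long pendant paths.

Theorem~\ref{thm:her} does not include AR. The most interesting open case there is the path, where AR is in NP but its hardness is unknown. It would also be useful to know whether restricted preferences with ties, such as single-plateaued ones, keep swap sequences short in all networks.

\end{document}
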